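\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

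\begin{document}
\title[Moduli spaces of dDT connections]
{Generic smoothness and uniqueness for deformed Donaldson--Thomas connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai and Yamamoto proved that, under certain hypotheses, a generic perturbation of a coclosed $G_2$-structure makes the moduli space of deformed Donaldson--Thomas (dDT) connections smooth near a given connection. We prove results on the whole moduli space.

First, for a generic coclosed $G_2$-structure in any given cohomology class, every dDT connection on every line bundle is unobstructed.

Second, let the $G_2$-structure be torsion-free. A nonempty moduli space is a single unobstructed torus of dimension $b^1$ if the holonomy is smaller than $G_2$, or if the volume density of one dDT connection is everywhere less than $4$. Nothing is assumed about the other connections. We also determine the moduli space at large radius for every tamed coclosed $G_2$-structure. For holonomy $G_2$, it is exactly one point.
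\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, $X$ is a compact connected $7$-manifold with a coclosed $G_2$-structure $\varphi$, so that $\psi=*\varphi$ is closed. Let $L\to X$ be a Hermitian line bundle. For a Hermitian connection $\n$ of $L$, write its curvature as $F_\n=\ii E_\n$. One calls $\n$ a \emph{deformed Donaldson--Thomas (dDT) connection} if the real $2$-form $E=E_\n$ solves
\begin{equation}\label{eq:dDT}
E\wedge\psi=\frac16E^3 .
\end{equation}
The moduli space $\Mm_{G_2}$ is the quotient of the set of dDT connections by the unitary gauge group. We write $b^1$ for the first Betti number of $X$.

\subsection*{Background}
Lee and Leung \cite{LL} obtained \eqref{eq:dDT} from associative and coassociative cycles by the Fourier--Mukai transform. For its origin in physics, see \cite{MMMS}. It is the $G_2$ counterpart of the deformed Hermitian Yang--Mills (dHYM) equation.

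The deformation theory is due to Kawai and Yamamoto. They attach an obstruction space $H^2(\#_\n)$ to each dDT connection, and $\n$ is called \emph{unobstructed} if this space vanishes. Their main theorem \cite[Theorem 1.1]{KY} has three parts.
\begin{enumerate}
\item The component of $\Mm_{G_2}$ through an unobstructed connection is a $b^1$-dimensional torus.
\item Let $\n$ be a dDT connection. Assume that $\varphi$ is torsion-free or nearly parallel, or that $F_\n^3\neq0$ on a dense set. Then, after a generic small perturbation of $\psi$ in its cohomology class, the components passing near $[\n]$ are $b^1$-dimensional tori.
\item If all dDT connections are unobstructed, then $\Mm_{G_2}$ is a manifold and has a canonical orientation. It is determined by an orientation of the determinant line of $(\psi\wedge d,d^*):\Om^1\to d\Om^5\oplus\Om^0$.
\end{enumerate}

Lotay and Oliveira \cite[Theorem 1.10]{LO} found obstructed dDT connections and disconnected moduli spaces for nearly parallel structures. For torsion-free structures, Kawai and Yamamoto \cite{KY2} later proved that dDT connections on a flat line bundle are flat. They also reduced the dDT equation to the dHYM equation on the product of a circle and a Calabi--Yau $3$-fold, for line bundles pulled back from the $3$-fold. For holonomy $G_2$, Kawai \cite[Theorem 2.2]{K1} proved that any line bundle has a dDT connection for $r^3\varphi$ when $r$ is large.

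\subsection*{Motivation}
To count dDT connections, as proposed in \cite{KY}, one has to control all of them at once. This leads to two questions. Does the hypothesis of (3) hold for a generic structure? And when is $\Mm_{G_2}$ a single torus, as a nonempty dHYM moduli space always is by \cite[Theorem 1.2]{KY}? The proof in the dHYM case reduces the problem to a scalar equation. As explained in \cite[Section 4.2]{KY}, there is no such reduction for dDT connections in general.

\subsection*{Main results and implications}
The first question has an affirmative answer with no further hypothesis. Let $\Pp_\psi$ be the set of $4$-forms in $\psi+d\Om^3$ which define a $G_2$-structure, with the $C^\infty$ topology.

\begin{theorem}[Theorem \ref{thm:generic}]\label{Main1}
There is a residual, and hence dense, subset $\Pp_\psi^{\rm reg}\subset\Pp_\psi$ with the following property. For every $\psi'\in\Pp_\psi^{\rm reg}$ and every Hermitian line bundle $L$, all dDT connections of $L$ with respect to $\psi'$ are unobstructed. The whole moduli space is then a canonically oriented manifold, and it is a disjoint union of at most countably many $b^1$-dimensional tori.
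\end{theorem}

This removes the assumptions on the torsion and on $F_\n^3$ from (2), together with the restriction to neighborhoods of $\psi$ and $[\n]$.

For the second question, we say that $\Mm_{G_2}$ is an \emph{unobstructed torus} if it is nonempty, all dDT connections of $L$ have the same curvature, and they are unobstructed. In this case $\Mm_{G_2}\cong H^1(X,\R)/2\pi H^1(X,\Z)$. Let $E^\sharp$ be the skew-symmetric endomorphism associated with a $2$-form $E$. The function $\sqrt{\det(I+E_\n^\sharp)}\geq1$ is the density of the volume functional studied in \cite{KY2}.

\begin{theorem}[Theorems \ref{thm:bound} and \ref{thm:reduced}]\label{Main2}
Let $\varphi$ be torsion-free and $\Mm_{G_2}\neq\emptyset$. Assume one of the following.
\begin{enumerate}
\item[(a)] Some dDT connection $\n$ of $L$ satisfies $\sqrt{\det(I+E_\n^\sharp)}<4$ on $X$. This holds, for example, if $|F_\n|^2<6$ on $X$.
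\item[(b)] The holonomy group is a proper subgroup of $G_2$.
\end{enumerate}
Then $\Mm_{G_2}$ is an unobstructed torus.
\end{theorem}

The bound in (a) is imposed on one connection only. It excludes dDT connections with any other curvature, however large. The result of \cite{KY2} on flat bundles is the case $F_\n=0$, and (b) extends what \cite{KY,KY2} give for products.

In the spirit of Donaldson and Segal \cite{DS}, we say that a closed $3$-form $\tau$ \emph{tames} $\varphi$ if $*(\gamma^2\wedge\tau)<0$ for all nonzero $\gamma\in\Lambda^2_{14}T^*X$. A torsion-free structure is tamed by its own $3$-form, and being tamed is a $C^0$-open condition.

\begin{theorem}[Theorem \ref{thm:large}]\label{Main3}
Let $\varphi$ be coclosed and tamed. For each $L$ there is $r_0>0$ such that, for all $r\geq r_0$, the moduli space for $r^3\varphi$ is an unobstructed torus if
\begin{equation}\label{eq:top}
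c_1(L)\cup[\psi]=0\quad\text{and}\quad c_1(L)^3=0\quad\text{in }H^6(X,\R),
\end{equation}
and is empty otherwise. In particular, if $\varphi$ is torsion-free with holonomy $G_2$, the moduli space for $r^3\varphi$ consists of exactly one point, which is unobstructed.
\end{theorem}

Thus the connection constructed in \cite{K1} is the only one, and the count of dDT connections at large radius is $\pm1$.

The examples of \cite{LO} show that genericity is needed in Theorem \ref{Main1}. They include nonflat dDT connections on the trivial bundle, which persist for all $r$ by scaling. So the torsion-free condition in Theorem \ref{Main2}(a) and the taming condition in Theorem \ref{Main3} cannot be omitted either.

The constant $4$ is optimal for the pointwise inequality that we use (Remark \ref{rem:sharp}). We do not know whether Theorem \ref{Main2} holds for holonomy $G_2$ without any curvature bound. We also make no claim of compactness in Theorem \ref{Main1}.

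\subsection*{Ideas used in the proof}
The transversality argument of \cite{KY} works at every dDT connection as soon as $\Om^2_{14}$ contains no nonzero exact form. We show that the explicit perturbation $\psi+t\,d\varphi$ has this property for small $t\neq0$. Theorem \ref{Main1} then follows from Sard's theorem.

The main new ingredient is an inequality between two solutions $E,E'$ of \eqref{eq:dDT} at a point. If the volume density of $E$ is less than $4$, then $(E'-E)^2\wedge\varphi$ has a definite sign as $E'$ runs through a connected component of the solution set, and it vanishes only for $E'=E$. For two dDT connections on $L$ and torsion-free $\varphi$, this $7$-form is exact, so the curvatures agree.

The solution set is unbounded, and we compactify it by the Cayley transform $E\mapsto(I+E^\sharp)(I-E^\sharp)^{-1}$, which maps it into the group $G_2$. This rotation is familiar from the supersymmetry condition for branes (see \cite{MMMS}), and we claim no novelty for it. The point is that, after normalization, $(E'-E)^2\wedge\varphi$ is an affine function of the Cayley transform of $E'$. It can therefore be estimated on maximal tori.

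For reduced holonomy, we use a parallel vector field to reach a scalar equation. We then apply the maximum principle, as in the uniqueness theorem of Jacob and Yau \cite{JY} in the form given in \cite[Section 4.2]{KY}.

\subsection*{Organization of this paper}
Section \ref{sec:complex} sets up the linear theory. Section \ref{sec:generic} proves Theorem \ref{Main1}, and Section \ref{sec:unique} proves Theorems \ref{Main2} and \ref{Main3}. The pointwise algebra is placed in the appendices. Appendix \ref{app:basic} contains the normal form of a solution, and Appendices \ref{app:key} and \ref{app:tame} prove the two inequalities used in Section \ref{sec:unique}.

\section{The deformation complex}\label{sec:complex}
In this section, we put the deformation theory of \cite{KY} into the form needed later. Our conventions for $G_2$-structures are in Appendix \ref{app:basic}.

A \emph{solution} means a real $2$-form, at a point or on $X$, satisfying \eqref{eq:dDT}. For a solution $E$, set
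\[
v(E)=1-\frac12\la E^2,\psi\ra,\qquad \Psi_E=\psi-\frac12E^2 .
\]
By Lemma \ref{lem:identities}, we have
\begin{equation}\label{eq:newG2}
v(E)^2=\det(I+E^\sharp),\qquad (I+E^\sharp)^*\psi=v(E)\Psi_E .
\end{equation}
The second identity is \cite[Theorem C.1]{KY}. If $E$ is a closed solution on $X$, then $v(E)$ has constant sign, and one of $\pm\Psi_E$ is a closed $4$-form defining a $G_2$-structure. The linearization of \eqref{eq:dDT} is $b\mapsto db\wedge\Psi_E$, and
\[
H^2(\#_\n)\cong d\Om^5/(d\Om^1\wedge\Psi_{E_\n}).
\]

Fix a background metric. Let $\Bb$ be the closure of $d^*\Om^2$ in the Sobolev space $L^2_7$, and let $\Cc$ be the closure of $d\Om^5$ in $L^2_6$. For a smooth closed $4$-form $\Psi$, define $D_\Psi:\Bb\to\Cc$ by $D_\Psi b=db\wedge\Psi$.

\begin{lemma}\label{lem:Fred}
Suppose that one of $\pm\Psi$ defines a $G_2$-structure. Then $D_\Psi$ is Fredholm of index $0$, its kernel consists of smooth forms, and its image is
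\begin{equation}\label{eq:image}
\Big\{\chi\in\Cc\ \Big|\ \int_X\chi\wedge b=0\text{ for all }b\in\ker D_\Psi\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
First use the metric defined by $\pm\Psi$. The complex $\Om^0\to\Om^1\to\Om^6\to\Om^7$ with differentials $d$, $\Psi\wedge d$, $d$ is elliptic, and its Hodge theory gives the orthogonal decomposition
\[
d\Om^5=*\ker D_\Psi\oplus(d\Om^1\wedge\Psi);
\]
see \cite[proof of Corollary 2.3]{KY}. The decomposition extends to the Sobolev completions, which proves the lemma for this metric. A change of metric changes the coexact primitive $b$ of an exact $2$-form by a closed form. This affects neither $D_\Psi b$ nor the integral in \eqref{eq:image}.
\end{proof}

For a closed solution $E$, set
\[
K(\psi,E)=\{\,\beta\in d\Om^1\mid\beta\wedge\Psi_E=0\,\}\cong\ker D_{\Psi_E}.
\]
By Lemma \ref{lem:Fred}, a dDT connection $\n$ is unobstructed if and only if $K(\psi,E_\n)=0$, that is, if and only if $D_{\Psi_{E_\n}}$ is invertible.

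\begin{definition}
A closed solution $E$ is \emph{rigid} if $K(\psi,E)=0$ and $E$ is the only closed solution in its de Rham class.
\end{definition}

Thus $\Mm_{G_2}$ is an unobstructed torus exactly when $E_\n$ is rigid for some dDT connection $\n$.

Now fix a Hermitian connection $\n_0$ of $L$. Put $c=[E_{\n_0}]=-2\pi c_1(L)$ and $E_a=E_{\n_0}+da$. A dDT connection for any $\psi'\in\Pp_\psi$ can exist only if
\begin{equation}\label{eq:class}
c\cup[\psi]=\frac16c^3 .
\end{equation}
Under this condition, Sobolev multiplication gives a continuous polynomial map
\[
\Ff:\Pp_\psi\times\Bb\to\Cc,\qquad \Ff(\psi',a)=E_a\wedge\psi'-\frac16E_a^3 .
\]

\begin{lemma}\label{lem:regular}
If $\Ff(\psi',a)=0$, then $a$ is smooth. Hence the zeros of $\Ff(\psi',\cdot)$ correspond bijectively to the curvatures of the dDT connections of $L$ for $\psi'$.
\end{lemma}

\begin{proof}
The form $a$ is of class $C^3$ and solves the first order system $\Ff(\psi',a)=0$, $d^*a=0$. The symbol of the linearization at a covector $\zeta\neq0$ is, up to signs,
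\[
b\mapsto\big(\zeta\wedge b\wedge(\psi'-E_a^2/2),\ \la\zeta,b\ra\big).
\]
It is injective by \eqref{eq:newG2}, since $\Lambda^2_{14}$ contains no nonzero decomposable form by \eqref{eq:q}. So elliptic regularity applies.
\end{proof}

\section{Generic coclosed \texorpdfstring{$G_2$}{G2}-structures}\label{sec:generic}
In this section, we prove Theorem \ref{Main1}. The space $\Pp_\psi$ is open in the separable affine Fr\'echet space $\psi+d\Om^3$, so it is a second countable Baire space.

\subsection{Flat connections}
Define
\[
\Pp^0_\psi=\{\,\psi'\in\Pp_\psi\mid K(\psi',0)=0\,\}.
\]
These are the structures for which flat connections are unobstructed. By \cite[Theorem 1.11]{LO}, this can be a proper subset of $\Pp_\psi$.

\begin{proposition}\label{prop:flat}
Let $\psi'\in\Pp_\psi$, and let $\varphi'$ be the corresponding $3$-form. Then $\psi'+t\,d\varphi'\in\Pp^0_\psi$ for all sufficiently small $t\neq0$. Moreover, $\Pp^0_\psi$ is open and dense in $\Pp_\psi$.
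\end{proposition}

\begin{proof}
Suppose that the first statement fails. Then there are nonzero $t_n\to0$ and unit vectors $b_n\in\Bb$ with
\[
D_{\psi'}b_n=-t_n\,db_n\wedge d\varphi' .
\]
The right hand side tends to $0$ in $\Cc$. As $D_{\psi'}$ is Fredholm, a subsequence of $b_n$ converges to a unit vector $b\in\ker D_{\psi'}$. By \eqref{eq:image} and $t_n\neq0$, we have $\int_Xdb_n\wedge d\varphi'\wedge b=0$. Passing to the limit and using Stokes' theorem, we get
\[
0=\int_Xdb\wedge db\wedge\varphi'=-\|db\|_{L^2}^2 .
\]
Here the norm is that of $\varphi'$, and we used \eqref{eq:q} and $db\wedge\psi'=0$. Since $b$ is coexact, $b=0$, a contradiction.

This also proves density. Openness holds because invertibility of $D_{\psi'}$ is an open condition.
\end{proof}

\subsection{Arbitrary dDT connections}
The next lemma uses the description of the cokernel found in \cite[Section 3.6]{KY}.

\begin{lemma}\label{lem:onto}
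Let $\psi'\in\Pp^0_\psi$ and $\Ff(\psi',a)=0$. Then the derivative
\[
d\Om^3\oplus\Bb\to\Cc,\qquad(\dot\psi,b)\mapsto E_a\wedge\dot\psi+D_\Psi b,\qquad\text{where }\Psi=\psi'-\frac12E_a^2,
\]
is surjective.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:Fred}, there is a nonzero $b\in\ker D_\Psi$ with $\int_XE_a\wedge d\eta\wedge b=0$ for all $\eta\in\Om^3$. By Stokes' theorem, $E_a\wedge db=0$. Hence $db\wedge\psi'=db\wedge\Psi=0$, which contradicts $K(\psi',0)=0$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\Pp^{\rm reg}_\psi$ be the set of $\psi'\in\Pp_\psi$ for which all dDT connections on all Hermitian line bundles are unobstructed. Then $\Pp^{\rm reg}_\psi$ is residual. For $\psi'\in\Pp^{\rm reg}_\psi$, each moduli space is a canonically oriented disjoint union of at most countably many $b^1$-dimensional tori.
\end{theorem}

\begin{proof}
There are only countably many classes $c$, so we may fix one satisfying \eqref{eq:class}. Let $Z$ be the zero set of $\Ff$ in $\Pp^0_\psi\times\Bb$. Call a point of $Z$ \emph{bad} if the partial derivative $\partial_a\Ff$ is not invertible there. Since $Z$ is second countable and $\Pp^0_\psi$ is open and dense, it is enough to show that each $z=(\psi_0,a_0)\in Z$ has a neighborhood whose bad points project to a nowhere dense subset of $\Pp_\psi$.

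Let $D=\partial_a\Ff(z)$, and let $\pi:\Bb\to\ker D$ be the orthogonal projection. There is $C>0$ with $\|b\|\leq C(\|Db\|+\|\pi b\|)$ for all $b\in\Bb$. By Lemma \ref{lem:onto}, there is a finite dimensional subspace $W\subset d\Om^3$ such that the derivative of $\Ff$ at $z$ maps $W\oplus\Bb$ onto $\Cc$. Choose an open neighborhood $U\subset\Pp^0_\psi$ of $\psi_0$ and an open ball $B'$ centered at $a_0$ such that, on $U\times B'$, this surjectivity persists and $\|\partial_a\Ff-D\|\leq1/(2C)$. Then
\begin{equation}\label{eq:proper}
\|a-a'\|\leq2C\big(\|\Ff(\psi',a)-\Ff(\psi',a')\|+\|\pi(a-a')\|\big)
\end{equation}
for $\psi'\in U$ and $a,a'\in B'$. Let $B\subset B'$ be a smaller closed ball centered at $a_0$. Let $\Sigma\subset U$ be the projection of the set of bad points in $U\times B$.

We first show that $\Sigma$ is closed in $U$. Let $(\psi_n,a_n)\in U\times B$ be bad points with $\psi_n\to\psi'\in U$. Then $\Ff(\psi',a_n)=E_{a_n}\wedge(\psi'-\psi_n)\to0$, and we may assume that $\pi a_n$ converges. By \eqref{eq:proper}, $a_n$ converges to some $a\in B$. The point $(\psi',a)$ is bad.

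Next, we show that $\Sigma$ has empty interior. For $\psi'\in U$, the set
\[
\{\,(w,a)\in W\times B'\mid\psi'+w\in U,\ \Ff(\psi'+w,a)=0\,\}
\]
is a second countable smooth manifold of dimension $\dim W$. By Sard's theorem, its projection to $W$ has regular values $w$ arbitrarily close to $0$. At a point $(w,a)$ over a regular value, $E_a\wedge W$ lies in the image of $\partial_a\Ff$. So $\partial_a\Ff$ is surjective there, and it is invertible because its index is $0$. Hence $\psi'+w\notin\Sigma$.

This proves that $\Pp^{\rm reg}_\psi$ is residual. For $\psi'\in\Pp^{\rm reg}_\psi$, the zeros of $\Ff(\psi',\cdot)$ are isolated in the separable space $\Bb$, so there are at most countably many. The remaining assertions follow from parts (1) and (3) of \cite[Theorem 1.1]{KY}, recalled in the introduction.
\end{proof}

\section{Uniqueness of dDT connections}\label{sec:unique}
In this section, the $G_2$-structure is not perturbed. For a $3$-form $\tau$ and a $2$-form $\beta$, set
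\[
q_\tau(\beta)=-*(\beta^2\wedge\tau).
\]
By Stokes' theorem,
\begin{equation}\label{eq:Stokes}
\int_Xq_\tau(\beta)\,{\rm vol}=0\qquad\text{if $\tau$ is closed and $\beta$ is exact.}
\end{equation}

\subsection{Uniqueness under a curvature bound}
For a solution $E$ at a point, consider the following two conditions.
\begin{enumerate}
\item[(C1)] $v(E')\,q_\tau(E'-E)>0$ for every solution $E'\neq E$ at that point.
\item[(C2)] $q_\tau(\beta)>0$ for every $2$-form $\beta\neq0$ at that point with $\beta\wedge\Psi_E=0$.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
Let $\tau$ be a closed $3$-form. A closed solution $E$ which satisfies {\rm(C1)} and {\rm(C2)} at every point is rigid.
\end{lemma}

\begin{proof}
Let $E'$ be a closed solution in the class of $E$. Since $v(E')$ has constant sign, (C1) shows that $q_\tau(E'-E)$ does not change sign and vanishes only where $E'=E$. Then \eqref{eq:Stokes} gives $E'=E$. In the same way, (C2) and \eqref{eq:Stokes} give $K(\psi,E)=0$.
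\end{proof}

The following is the key inequality. It is proved in Appendix \ref{app:key}.

\begin{proposition}\label{prop:key}
A solution $E$ with $|v(E)|<4$ satisfies {\rm(C1)} and {\rm(C2)} for $\tau=\varphi$.
\end{proposition}

\begin{theorem}\label{thm:bound}
Let $\varphi$ be torsion-free. A closed solution $E$ with $\sqrt{\det(I+E^\sharp)}<4$ on $X$ is rigid. This bound holds if $|E|^2<6$ on $X$.
\end{theorem}

\begin{proof}
Since $d\varphi=0$, the first statement follows from \eqref{eq:newG2}, Proposition \ref{prop:key} and Lemma \ref{lem:criterion}. By \eqref{eq:q}, $v(E)=1+|E_{14}|^2/2-|E_7|^2$. So $|E|^2<6$ gives $-5<v(E)<4$, and then $1\leq v(E)<4$ by Lemma \ref{lem:identities}(1).
\end{proof}

\subsection{Reduced holonomy}
Let $\varphi$ be torsion-free, and suppose that $\xi$ is a parallel unit vector field. Then
\[
\om=i(\xi)\varphi,\qquad\rho=\varphi-\xi^\flat\wedge\om,\qquad J=\om^\sharp
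\]
are parallel, and $J$ is a complex structure on $\xi^\perp$. A real $2$-form $G$ is called a \emph{transverse $(1,1)$-form} if $i(\xi)G=0$ and $G$ is of type $(1,1)$ on $\xi^\perp$. In that case $G^\sharp=Jh_G$ on $\xi^\perp$ for a Hermitian endomorphism $h_G$.

For a function $f$ with $\xi f=0$, put $d_cf=-df\circ J$. Since $\Hess f(\xi,\cdot)=0$, the form $dd_cf$ is a transverse $(1,1)$-form, and
\begin{equation}\label{eq:ddc}
h_{dd_cf}=\Hess f+J^{-1}(\Hess f)J\qquad\text{on }\xi^\perp .
\end{equation}

\begin{lemma}\label{lem:ddc}
\begin{enumerate}
\item Every exact transverse $(1,1)$-form is $dd_cf$ for some $f$ with $\xi f=0$.
\item Let $S$ be a smooth positive definite Hermitian endomorphism of $\xi^\perp$. If $\xi f=0$ and $\tr_{\mathbb C}(Sh_{dd_cf})$ is constant, then $f$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\beta$ be such a form. It is invariant under the Killing field $\xi$ by Cartan's formula, and so is the function $\la\beta,\om\ra$. This function has integral $0$ because $\om$ is coclosed. Solve $\tr\Hess f=\la\beta,\om\ra$. Then $\xi f$ is harmonic with integral $0$, so $\xi f=0$. By \eqref{eq:ddc}, $\gamma=\beta-dd_cf$ is a transverse $(1,1)$-form orthogonal to $\om$. Hence $\gamma\in\Om^2_{14}$ and $q_\varphi(\gamma)=|\gamma|^2$. Now \eqref{eq:Stokes} gives $\gamma=0$.

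(2) Extend $S$ to $TX$ by $S\xi=\xi$. Then $\tr_{\mathbb C}(Sh_{dd_cf})=\tr(S\Hess f)$, which is an elliptic operator applied to $f$. Evaluating at a maximum and at a minimum of $f$ shows that the constant is $0$. The strong maximum principle then applies.
\end{proof}

\begin{theorem}\label{thm:reduced}
Let $\varphi$ be torsion-free with holonomy group different from $G_2$. Then every closed solution is rigid.
\end{theorem}

\begin{proof}
The group $\pi_1(X)$ is infinite by \cite[Proposition 10.2.2]{Joyce}. A compact Ricci-flat manifold has a finite Riemannian cover $T^m\times N$, where $T^m$ is a flat torus and $N$ is compact and simply connected \cite{FW}. Here $m\geq1$. A closed solution is rigid if its pullback to a finite cover is rigid, so we may assume that $X=T^m\times N$.

The parallel vector fields are the constant fields on $T^m$. If $\xi_0$ is one of unit length, $(i(\xi_0)\varphi)^\sharp$ is a complex structure on the space of those orthogonal to $\xi_0$. Hence $m$ is odd.

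Let $E$ be a closed solution. By the K\"unneth formula, its class contains a form $E_*=E_T+E_N$, where $E_T$ is a constant form on $T^m$ and $E_N$ is pulled back from $N$. Since $m$ is odd, there is a parallel unit vector field $\xi$ with $i(\xi)E_*=0$. We use the notation above for this $\xi$.

\emph{Step 1: every closed solution $E'$ in the class of $E$ is a transverse $(1,1)$-form.}
The $7$-form $E_*^2\wedge\rho$ is annihilated by $i(\xi)$, so it vanishes. Since $\rho$ is closed, $\int_Xq_\rho(E')\,{\rm vol}=0$. As $v(E')$ has constant sign, Lemma \ref{lem:rho} gives $i(\xi)E'=0$. By Lemma \ref{lem:normal}, $E'$ has a normal form with $e_1=\xi$ at each point. Thus it is a transverse $(1,1)$-form. Moreover, the continuous function $\tr_{\mathbb C}\arctan h_{E'}$ takes values in $\pi\Z$, so it is constant.

\emph{Step 2: $E'=E$.}
By Lemma \ref{lem:ddc}(1), $E'-E=dd_cf$ with $\xi f=0$. Put $h_s=h_E+sh_{dd_cf}$. Then
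\[
\tr_{\mathbb C}\arctan h_{E'}-\tr_{\mathbb C}\arctan h_E=\tr_{\mathbb C}(Sh_{dd_cf}),\qquad S=\int_0^1(I+h_s^2)^{-1}ds .
\]
The left hand side is constant, so $f$ is constant by Lemma \ref{lem:ddc}(2).

\emph{Step 3: $K(\psi,E)=0$.}
Let $\beta\in K(\psi,E)$, and write $\beta=(I+E^\sharp)^*\gamma$ and $v=v(E)$. By \eqref{eq:newG2}, $\gamma\in\Om^2_{14}$. In a normal form of $E$ with $e_1=\xi$, we have $\rho=\re\Om$. So $(I+E^\sharp)^*\rho=v\rho$ by \eqref{eq:pullback}. Since $\det(I+E^\sharp)=v^2$, Lemma \ref{lem:rho} yields
\[
q_\rho(\beta)=v\,q_\rho(\gamma)=2v\,|i(\xi)\gamma|^2 .
\]
By \eqref{eq:Stokes}, $i(\xi)\gamma=0$. Hence $\gamma$ is a transverse $(1,1)$-form by Lemma \ref{lem:normal}. So is $\beta$, because $I+E^\sharp$ fixes $\xi$ and is complex linear on $\xi^\perp$. Write $\beta=dd_cf$ with $\xi f=0$. By \eqref{eq:Psi}, the equation $\beta\wedge\Psi_E=0$ says that
\[
\tr_{\mathbb C}\big((I+h_E^2)^{-1}h_{dd_cf}\big)=0 .
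\]
Therefore $f$ is constant and $\beta=0$.
\end{proof}

\subsection{The large radius limit}
For a general taming form, we use the following substitute for Proposition \ref{prop:key}. It is proved in Appendix \ref{app:tame}.

\begin{proposition}\label{prop:tame}
Suppose that $\tau$ tames $\varphi$. There is $\varepsilon>0$ such that, at every point of $X$, every solution $E$ with $|E|\leq\varepsilon$ satisfies {\rm(C1)} and {\rm(C2)}.
\end{proposition}

\begin{theorem}\label{thm:large}
Let $\varphi$ be coclosed and tamed, and fix $L$. For all sufficiently large $r$, the moduli space for $r^3\varphi$ is an unobstructed torus if \eqref{eq:top} holds, and is empty otherwise.
\end{theorem}

\begin{proof}
The $4$-form of $r^3\varphi$ is $r^4\psi$, so \eqref{eq:class} becomes $r^4c\cup[\psi]=c^3/6$. If \eqref{eq:top} fails, this holds for at most one $r>0$.

Assume \eqref{eq:top}. For existence, we follow \cite[Theorem 2.2]{K1}. Consider
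\[
\R\times\Bb\to\Cc,\qquad(t,a)\mapsto E_a\wedge\psi-\frac t6E_a^3 .
\]
The taming condition and \eqref{eq:Stokes} give $K(\psi,0)=0$. So at $t=0$ this map is affine in $a$, with invertible linear part $D_\psi$. By the implicit function theorem, it has a continuous family of zeros $a_t$ for small $t$. For $t=r^{-4}$, Lemma \ref{lem:regular} shows that $\n_0+\ii a_t$ is a smooth dDT connection for $r^4\psi$. The forms $E_{a_t}$ are bounded in $C^0$ as $r\to\infty$.

A form $E$ is a solution for $r^4\psi$ if and only if $r^{-2}E$ is a solution for $\psi$, and $K(r^4\psi,E)=K(\psi,r^{-2}E)$. So rigidity is preserved by this scaling. For large $r$, we have $|r^{-2}E_{a_t}|\leq\varepsilon$ in the metric of $\varphi$. Proposition \ref{prop:tame} and Lemma \ref{lem:criterion} now finish the proof.
\end{proof}

If $\varphi$ is torsion-free with holonomy $G_2$, then $\pi_1(X)$ is finite. Hence $b^1=0$ and $H^6(X,\R)=0$, which gives the last assertion of Theorem \ref{Main3}.

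\appendix
\section{Basic identities and the normal form}\label{app:basic}
Let $V$ be a $7$-dimensional vector space with a $G_2$-structure $\varphi$. A \emph{$G_2$-frame} is an oriented orthonormal basis $\{e_i\}$ in which
\[
\varphi=e^1\wedge\om+\re\Om,\qquad\psi=\frac12\om^2-e^1\wedge\im\Om .
\]
Here $\om=\om_1+\om_2+\om_3$, $\om_j=e^{2j}\wedge e^{2j+1}$, and $\Om=\bigwedge_{j=1}^3(e^{2j}+\ii e^{2j+1})$. Let $P_j$ be the plane spanned by $e_{2j},e_{2j+1}$, regarded as a complex line. For a $2$-form $\beta$, define $\beta^\sharp$ by $\la\beta^\sharp x,y\ra=\beta(x,y)$. Then $\om_j^\sharp$ is multiplication by $\ii$ on $P_j$. When $i,j,k$ appear together as indices, $\{i,j,k\}=\{1,2,3\}$.

We use the following standard facts. The group $G_2$ is transitive on unit vectors, with stabilizer ${\rm SU}(3)$. The maps that fix $e_1$ and rotate $P_1,P_2,P_3$ by angles with sum $0$ form a maximal torus of $G_2$, so every element of $G_2$ has this form in some $G_2$-frame. Finally, $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$, where $\Lambda^2_{14}$ is the kernel of $\beta\mapsto\beta\wedge\psi$, and
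\begin{equation}\label{eq:q}
q_\varphi(\beta)=-*(\beta^2\wedge\varphi)=|\beta_{14}|^2-2|\beta_7|^2 .
\end{equation}
For any $3$-form $\tau$, expanding the square gives
\begin{equation}\label{eq:qdiag}
q_\tau\Big(\sum_j\mu_j\om_j\Big)=-2\sum_{i=1}^3\mu_j\mu_k\,\tau(e_1,e_{2i},e_{2i+1}).
\end{equation}

The following normal form is implicit in \cite[Appendices B and C]{KY}.

\begin{lemma}\label{lem:normal}
A $2$-form $E$ is a solution if and only if, in some $G_2$-frame,
\begin{equation}\label{eq:normal}
E=\sum_j\lambda_j\om_j,\qquad\lambda_j=\tan\theta_j,\qquad\theta_1+\theta_2+\theta_3=0 .
\end{equation}
Similarly, any $\gamma\in\Lambda^2_{14}$ is $\sum_j\mu_j\om_j$ with $\sum_j\mu_j=0$ in some $G_2$-frame. In both cases, $e_1$ may be any unit vector in the kernel of the form.
\end{lemma}

\begin{proof}
Since $\dim V$ is odd, $E$ has a nonzero kernel. Choose a $G_2$-frame with $i(e_1)E=0$. Then \eqref{eq:dDT} splits into $E\wedge\im\Om=0$ and $E\wedge\om^2/2=E^3/6$. The first equation says that $E$ is of type $(1,1)$ on $e_1^\perp$, so ${\rm SU}(3)$ diagonalizes it. The second then reads $\lambda_1+\lambda_2+\lambda_3=\lambda_1\lambda_2\lambda_3$. This means that $\prod_j(1+\ii\lambda_j)$ is real, that is, $\sum_j\arctan\lambda_j\in\pi\Z$. Changing one angle by a multiple of $\pi$ gives \eqref{eq:normal}. The argument for $\gamma$ is the same, without the cubic term.
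\end{proof}

For a solution in the form \eqref{eq:normal}, we write
\[
v=v(E),\qquad p=\frac1v,\qquad a_j=\frac1{1+\lambda_j^2}=\cos^2\theta_j,\qquad\sigma=\sum_j\lambda_j=\prod_j\lambda_j .
\]

\begin{lemma}\label{lem:identities}
A solution $E$ satisfies \eqref{eq:newG2} and the following.
\begin{enumerate}
\item $v^2\geq1+|E|^2$, and either $v\geq1$ or $v\leq-8$.
\item $1-\lambda_j\lambda_k=va_i$ and $\lambda_j+\lambda_k=-va_i\lambda_i$.
\item $\sum_ja_j=1+2p$ and $\sum_ja_j^2=1+2p^2-2p^2\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
v=1-\sum_{j<k}\lambda_j\lambda_k=\prod_j(1+\ii\lambda_j)=\frac1{\cos\theta_1\cos\theta_2\cos\theta_3}.
\]
Hence $v^2=\prod_j(1+\lambda_j^2)=\det(I+E^\sharp)\geq1+|E|^2$. Also
\[
2p=\big(\cos(\theta_1-\theta_2)+\cos\theta_3\big)\cos\theta_3\geq\cos^2\theta_3-|\cos\theta_3|\geq-\frac14,
\]
which proves (1). For (2), take real and imaginary parts of
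\[
(1+\ii\lambda_j)(1+\ii\lambda_k)=\frac v{1+\ii\lambda_i}=va_i(1-\ii\lambda_i).
\]
Summing the first identity of (2) gives $v\sum a_i=v+2$. Since $\sum_{j<k}\lambda_j^2\lambda_k^2=(1-v)^2-2\sigma^2$, summing its squares gives $v^2\sum a_i^2=v^2+2-2\sigma^2$. This proves (3).

Finally, we have
\begin{equation}\label{eq:pullback}
(I+E^\sharp)^*e^1=e^1,\qquad(I+E^\sharp)^*\om_j=a_j^{-1}\om_j,\qquad(I+E^\sharp)^*\Om=v\Om,
\end{equation}
and, by (2),
\begin{equation}\label{eq:Psi}
\Psi_E=v\sum_{i=1}^3a_i\,\om_j\wedge\om_k-e^1\wedge\im\Om .
\end{equation}
Since $a_1a_2a_3=v^{-2}$, these give $(I+E^\sharp)^*\psi=v\Psi_E$.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $\xi$ be a unit vector and $\rho=\varphi-\xi^\flat\wedge i(\xi)\varphi$. For $\gamma\in\Lambda^2_{14}$, we have $q_\rho(\gamma)=2|i(\xi)\gamma|^2$. For a solution $E$, we have $v(E)q_\rho(E)\geq0$, with equality if and only if $i(\xi)E=0$.
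\end{lemma}

\begin{proof}
Take a $G_2$-frame diagonalizing the form, and let $t_j$ be the squared norm of the projection of $\xi$ to $P_j$. Then
\[
(\xi^\flat\wedge i(\xi)\varphi)(e_1,e_{2i},e_{2i+1})=\la\xi,e_1\ra^2+t_i,
\]
so $\rho(e_1,e_{2i},e_{2i+1})=t_j+t_k$. By \eqref{eq:qdiag},
\[
q_\rho\Big(\sum_j\mu_j\om_j\Big)=-2\sum_{i=1}^3t_i\mu_i(\mu_j+\mu_k).
\]
For $\gamma$, this is $2\sum t_i\mu_i^2=2|i(\xi)\gamma|^2$. For $E$, it is $2v\sum t_ia_i\lambda_i^2$ by Lemma \ref{lem:identities}(2).
\end{proof}

\section{The proof of Proposition \ref{prop:key}}\label{app:key}
Fix a solution $E$ with $|v|<4$ and a $G_2$-frame $\{e_i\}$ as in \eqref{eq:normal}. By Lemma \ref{lem:identities}(1), $p>1/4$. Set
\[
A=(I-(E^\sharp)^2)^{-1},\qquad\Phi=\big((I+E^\sharp)^{-1}\big)^*\varphi=\sum_ja_j\,e^1\wedge\om_j+p\re\Om .
\]
The endomorphism $A$ fixes $e_1$ and equals $a_j$ on $P_j$. So $0<A\leq I$ and $\tr A=3+4p$. Comparing coefficients and using $\sum a_j=1+2p$, we find
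\begin{equation}\label{eq:PhiA}
2\Phi(x,y,z)=\varphi(Ax,y,z)+\varphi(x,Ay,z)+\varphi(x,y,Az)-\varphi(x,y,z).
\end{equation}

Let $\{e_i'\}$ be a second $G_2$-frame, with associated $P_j',\om_j',\om',\Om'$. Define
\begin{equation}\label{eq:xkappa}
x_j=2p+1-\la Ae'_{2j},e'_{2j}\ra-\la Ae'_{2j+1},e'_{2j+1}\ra,\qquad\kappa=2p\sigma\la e_1,e_1'\ra,
\end{equation}
and $b_j=\Phi(e_1',e'_{2j},e'_{2j+1})$. The bound on $v$ enters only through the next lemma.

\begin{lemma}\label{lem:x}
For every second frame, we have $x_i=b_j+b_k-b_i$ and
\[
x_1+x_2+x_3>0,\qquad x_1x_2+x_2x_3+x_3x_1>\kappa^2 .
\]
Consequently, for every $m\in\R$ with $m^2\leq x_3^2+\kappa^2$, the quadratic form
\begin{equation}\label{eq:binary}
(s_1,s_2)\mapsto(x_1+x_3)s_1^2+(x_2+x_3)s_2^2+2ms_1s_2
\end{equation}
is positive definite.
\end{lemma}

\begin{proof}
Put $w=e_1'$ and $\alpha=\la Aw,w\ra>0$. Since $\varphi(\cdot,e'_{2j},e'_{2j+1})=w^\flat$, and similarly for cyclic permutations of these three vectors, \eqref{eq:PhiA} gives $2b_j=\alpha+2p-x_j$. From $\tr A=3+4p$, we get $\sum x_j=\alpha+2p>0$. Hence $\sum b_j=\alpha+2p$ and $x_i=b_j+b_k-b_i$. It follows that
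\begin{equation}\label{eq:e2}
\sum_{j<k}x_jx_k=(\alpha+2p)^2-2\sum_jb_j^2 .
\end{equation}

We estimate $\sum b_j^2$ by Bessel's inequality. In the frame $\{e_i\}$, two different monomials of $\varphi$ have exactly one index in common. So, for $l\neq n$, the form $i(e_l)\Phi$ is orthogonal to $i(e_n)\Phi$ and to $i(e_n)\varphi$. Moreover,
\begin{align*}
|i(e_1)\Phi|^2&=\textstyle\sum_ja_j^2,&\la i(e_1)\Phi,i(e_1)\varphi\ra&=\textstyle\sum_ja_j,\\
|i(e_l)\Phi|^2&=a_j^2+2p^2,&\la i(e_l)\Phi,i(e_l)\varphi\ra&=a_j+2p\qquad(e_l\in P_j).
\end{align*}
By Lemma \ref{lem:identities}(3), we obtain, for all $y\in V$,
\begin{equation}\label{eq:norms}
|i(w)\Phi|^2=|Aw|^2+2p^2-\frac{\kappa^2}2,\qquad\la i(w)\Phi,i(y)\varphi\ra=\la Aw+2pw,y\ra .
\end{equation}

Take $y=Aw-\alpha w\in w^\perp$, so that $|y|^2=|Aw|^2-\alpha^2$. Put $\zeta=i(y)\re\Om'$. This form is orthogonal to each $\om_j'$, and $|\zeta|^2=2|y|^2$. Since $i(y)\varphi=\zeta-w^\flat\wedge i(y)\om'$ and $i(w)\Phi$ is a form on $w^\perp$, \eqref{eq:norms} gives $\la i(w)\Phi,\zeta\ra=|y|^2$. Also $\la i(w)\Phi,\om_j'\ra=b_j$. Bessel's inequality for $\om_1',\om_2',\om_3',\zeta$ now reads
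\[
\sum_jb_j^2+\frac12\big(|Aw|^2-\alpha^2\big)\leq|Aw|^2+2p^2-\frac{\kappa^2}2 .
\]
Substituting this into \eqref{eq:e2} and using $A^2\leq A$, we conclude that
\[
\sum_{j<k}x_jx_k-\kappa^2\geq4p\alpha-|Aw|^2\geq(4p-1)\alpha>0 .
\]

Finally,
\[
(x_i+x_j)(x_i+x_k)=x_i^2+x_1x_2+x_2x_3+x_3x_1>x_i^2+\kappa^2 .
\]
So the three numbers $x_j+x_k$ have the same sign. Their sum is positive, so they are all positive. The case $i=3$ shows that \eqref{eq:binary} has positive determinant.
\end{proof}

Next, we compute $q_\varphi(E'-E)$. The Cayley transform
\[
R=(I+E^\sharp)(I-E^\sharp)^{-1}
\]
fixes $e_1$ and rotates $P_j$ by $2\theta_j$. Hence $R\in G_2$. The same holds for the Cayley transform of any solution.

\begin{lemma}\label{lem:Cayley}
Let $E'$ be any solution, with Cayley transform $R'$ and $v'=v(E')$. Choose the second frame so that $T=R^{-1}R'\in G_2$ fixes $e_1'$ and rotates $P_j'$ by $2\delta_j$, where $\delta_1+\delta_2+\delta_3=0$. Put $s_j=\sin\delta_j$. Then
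\begin{equation}\label{eq:main}
\frac{q_\varphi(E'-E)}{vv'}=\sum_jx_js_j^2-2\kappa s_1s_2s_3 .
\end{equation}
\end{lemma}

\begin{proof}
Give ${\rm End}(V)$ the inner product $\la M,N\ra=\frac12\tr({}^tMN)$, for which $\beta\mapsto\beta^\sharp$ is isometric. The symmetric part of $R$ is $2A-I$, and its skew-symmetric part is $\sum_j2a_j\lambda_j\om_j^\sharp$. On the other hand, $*(\varphi\wedge E)=\sum_i(\lambda_j+\lambda_k)\om_i=\sigma\om-E$. By Lemma \ref{lem:identities}(2) and (3),
\begin{equation}\label{eq:R}
R=2A-I-\frac2v\big({*}(\varphi\wedge E)\big)^\sharp,\qquad\frac1v=\frac{1+\tr R}8 .
\end{equation}
These identities do not use the bound on $v$, so they also hold for $E'$.

Since $q_\varphi(E)=2(v-1)$ and $q_\varphi(E')=2(v'-1)$, we get
\begin{align*}
q_\varphi(E'-E)&=2v'+2v-4+2\la*(\varphi\wedge E'),E\ra\\
&=2v'+2v-4-v'\la R',E^\sharp\ra .
\end{align*}
Divide by $v'$ and use $1/v'=(1+\tr R')/8$. This gives
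\[
\frac{q_\varphi(E'-E)}{v'}=\frac{v+6}4-\la R',M\ra,\qquad M=E^\sharp+\Big(1-\frac v2\Big)I .
\]
The left hand side vanishes for $E'=E$, so the constant equals $\la R,M\ra$. Therefore
\[
\frac{q_\varphi(E'-E)}{v'}=\la R-R',M\ra=\la I-T,R^{-1}M\ra .
\]

Now $R^{-1}(I+E^\sharp)=I-E^\sharp$. Transposing \eqref{eq:R} gives $R^{-1}=2A-I+\frac2v(\sigma\om-E)^\sharp$. Hence
\[
R^{-1}M=I-E^\sharp-\frac v2R^{-1}=\Big(1+\frac v2\Big)I-vA-\sigma\om^\sharp,
\]
and so
\[
\frac{q_\varphi(E'-E)}{vv'}=\Big\la I-T,\Big(p+\frac12\Big)I-A\Big\ra+p\sigma\la T,\om^\sharp\ra .
\]

The symmetric part of $I-T$ vanishes on $e_1'$ and equals $2s_j^2$ on $P_j'$. So the first term is $\sum x_js_j^2$ by \eqref{eq:xkappa}. The skew-symmetric part of $T$ is $\sum_j\sin(2\delta_j)(\om_j')^\sharp$, and
\[
\la\om_j',\om\ra=\varphi(e_1,e'_{2j},e'_{2j+1})=\la e_1,e_1'\ra .
\]
Since $\sum\delta_j=0$ implies $\sum\sin2\delta_j=-4s_1s_2s_3$, the second term is $-2\kappa s_1s_2s_3$.
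\end{proof}

The last step is a version of Oppenheim's weighted inequality between the squared sides and the area of a triangle. We include its short proof.

\begin{proof}[Proof of Proposition \ref{prop:key}]
We first prove (C1). From $\sum\delta_j=0$, we have $s_3^2=s_1^2+s_2^2+2s_1s_2\cos\delta_3$. Hence the right hand side of \eqref{eq:main} is the value of \eqref{eq:binary} with
\[
m=x_3\cos\delta_3-\kappa\sin\delta_3 .
\]
By the Cauchy--Schwarz inequality, $m^2\leq x_3^2+\kappa^2$. By Lemma \ref{lem:x}, this value is positive unless $s_1=s_2=0$. In that case $T=I$, and so $E'=E$. As $v>0$, this proves (C1).

For (C2), let $\beta\neq0$ satisfy $\beta\wedge\Psi_E=0$. By \eqref{eq:newG2}, $\beta=(I+E^\sharp)^*\gamma$ with $\gamma\in\Lambda^2_{14}$, and $q_\varphi(\beta)=v^2q_\Phi(\gamma)$. Choose the second frame so that $\gamma=\sum\mu_j\om_j'$ with $\sum\mu_j=0$. Then $-2\mu_j\mu_k=\mu_j^2+\mu_k^2-\mu_i^2$, and \eqref{eq:qdiag} gives
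\[
q_\Phi(\gamma)=-2\sum_{i=1}^3b_i\mu_j\mu_k=\sum_jx_j\mu_j^2 .
\]
This is the value of \eqref{eq:binary} at $(\mu_1,\mu_2)\neq(0,0)$ with $m=x_3$, so it is positive.
\end{proof}

\begin{remark}\label{rem:sharp}
The constant $4$ in Proposition \ref{prop:key} cannot be increased. Take $E=\tan\theta\,(\om_2-\om_3)$, for which $v=1+\tan^2\theta$. Let $E_t$ be the solution with angles $(2t,\theta-t,-\theta-t)$. Then $E_t-E=t\beta+O(t^2)$, where $\beta=2\om_1-v(\om_2+\om_3)$. We have $\beta\wedge\Psi_E=0$ and $q_\varphi(\beta)=2v(4-v)$. Thus (C2) fails for $v\geq4$, and (C1) fails for $v>4$.
\end{remark}

\section{The proof of Proposition \ref{prop:tame}}\label{app:tame}
The taming condition concerns only $\Lambda^2_{14}$. The next lemma transfers it to solutions of the nonlinear equation.

\begin{lemma}\label{lem:sos}
For every solution $E$, there are $\gamma_1,\gamma_2\in\Lambda^2_{14}$ such that
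\[
\sgn(v)E^2=\gamma_1^2+\gamma_2^2,\qquad|\gamma_1|^2+|\gamma_2|^2=2|v-1| .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:normal}, and let $N$ be the symmetric $3\times3$ matrix with $N_{jk}=\lambda_j\lambda_k$ for $j\neq k$ and with row sums $0$. By Lemma \ref{lem:identities}(2), its diagonal entries are
\[
N_{ii}=-\lambda_i(\lambda_j+\lambda_k)=va_i\lambda_i^2 .
\]
Each principal $2\times2$ minor equals $\lambda_1\lambda_2\lambda_3(\lambda_1+\lambda_2+\lambda_3)=\sigma^2$, and $\det N=0$. So $\sgn(v)N$ is positive semidefinite and has $(1,1,1)$ in its kernel. Hence
\[
\sgn(v)N_{jk}=\mu_j\mu_k+\nu_j\nu_k
\]
for some $\mu,\nu\in\R^3$ with $\sum\mu_j=\sum\nu_j=0$. The forms $\gamma_1=\sum\mu_j\om_j$ and $\gamma_2=\sum\nu_j\om_j$ satisfy the first identity. Wedging it with $\varphi$ gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
All constants below are uniform on $X$ by compactness. Choose $c_0>0$ with $q_\tau(\gamma)\geq c_0|\gamma|^2$ on $\Lambda^2_{14}$. If a $2$-form $\beta$ and a $4$-form $\chi$ satisfy $\beta\wedge(\psi-\chi)=0$, then $|\beta_7|\leq C|\chi||\beta|$. Hence $q_\tau(\beta)>0$ whenever $\beta\neq0$ and $|\chi|$ is small enough.

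For small $E$, this gives (C2) by taking $\chi=E^2/2$. For two solutions $E,E'$, we have
\[
(E'-E)\wedge\Big(\psi-\frac16\big(E^2+E\wedge E'+E'^2\big)\Big)=0 .
\]
So there is $\eta>0$ such that $v(E')>0$ and $q_\tau(E'-E)>0$ whenever $|E|,|E'|\leq\eta$ and $E'\neq E$.

It remains to treat $|E'|\geq\eta$. By Lemmas \ref{lem:sos} and \ref{lem:identities}(1),
\[
\sgn(v(E'))\,q_\tau(E')\geq2c_0|v(E')-1|\geq2c_0\big(\sqrt{1+|E'|^2}-1\big)\geq c_\eta|E'|
\]
for a constant $c_\eta>0$. If $|E|\leq\varepsilon\leq\eta$, then $|q_\tau(E'-E)-q_\tau(E')|\leq C'\varepsilon|E'|$. Thus (C1) holds as soon as $C'\varepsilon<c_\eta$.
\end{proof}

\end{document}
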